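\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
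\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HS}{\mathrm{HS}}

\title[Confined subalgebras and recurrent subgroups]{Confined subalgebras, finite index and uniformly recurrent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that confinement of a subalgebra of $L(\Gamma)$ is caused by subgroups, under a condition on centralizers that holds for i.c.c.\ acylindrically hyperbolic groups and irreducible lattices. Up to intertwining, a confined subalgebra contains every finitely generated subgroup of the members of some non-trivial uniformly recurrent subgroup. It follows that the confined subgroups of a finitely generated i.c.c.\ group all have finite index if and only if its confined subalgebras all have a corner of finite index. For an irreducible higher-rank lattice, with or without property (T), an irreducible subfactor is therefore confined exactly when its Jones index is finite. We also prove that the uniformly recurrent states of free groups, torsion-free hyperbolic groups and lattices are induced from finite-dimensional representations of uniformly recurrent subgroups.
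\end{abstract}
\maketitle

\section{Introduction}

A recurring theme in the study of a group von Neumann algebra $L(\Gamma)$ is that subalgebras with enough symmetry come from subgroups. Kalantar and Panagopoulos \cite{KP} proved this for the $\Gamma$-invariant subalgebras of lattices in groups whose simple factors have higher rank, thereby extending Margulis' normal subgroup theorem. The same rigidity holds for many negatively curved groups \cite{AJ23,CDS} and for all mixed-identity-free groups \cite{AKP}. Random and recurrent variants of invariance are studied in \cite{AHO,AGHJ}.

For subgroups, normality can often be replaced by a far weaker condition. A subgroup is \emph{confined} if the trivial subgroup is not a Chabauty limit of its conjugates. The basic examples are the members of a non-trivial uniformly recurrent subgroup (URS), that is, of a minimal closed conjugation-invariant set of subgroups \cite{GW}. Kennedy \cite{Ken} characterized $C^*$-simplicity by the absence of amenable confined subgroups. Following the work of Boutonnet--Houdayer \cite{BH} and Fraczyk--Gelander \cite{FG}, Bader, Gelander and Levit \cite{BGL} proved that a confined subgroup of any irreducible higher-rank lattice has finite index.

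Amrutam and Jiang \cite{AJ} carried this notion over to operator algebras. They call $\M\le L(\Gamma)$ \emph{confined} if $\mathbb C$ is not an Effros--Mar\'echal limit of the conjugates $\lambda_s\M\lambda_s^*$, $s\in\Gamma$, and they extend Kennedy's theorem to amenable subalgebras. They also exhibit confined subalgebras containing no non-trivial group element. This leaves the basic structural problem of whether confinement of a subalgebra can occur independently of subgroups. Our aim is to show that it cannot, provided that containment is understood in the sense of Popa's intertwining relation $\prec$, recalled in Section~\ref{sec:prelim}, and that $\Gamma$ satisfies the following condition.

\begin{definition}
A countably infinite group $\Gamma$ has \emph{unconfined centralizers} if for every finite $F\subset\Gamma\setminus\{e\}$ there is $s\in\Gamma$ such that no element of $s^{-1}Fs$ commutes with an element of $F$.
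\end{definition}

Mixed-identity-free groups have this property. By \cite{HO}, they include the acylindrically hyperbolic groups with trivial finite radical and Thompson's group $V$. Zariski-dense subgroups of connected adjoint simple algebraic groups have it too, since each requirement on $s$ defines a non-empty Zariski-open set. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ have unconfined centralizers, and let $\M\le L(\Gamma)$ be confined. Then there is a non-trivial URS $\cU$ of $\Gamma$ such that
\[
L(K)\prec\M\quad\text{for every finitely generated subgroup $K$ of every $H\in\cU$.}
\]
The intertwining is uniform: there is a non-zero projection $q\in\langle L(\Gamma),e_\M\rangle$ of finite trace such that, for all these $K$,
\[
\inf_{s\in\Gamma}\ \sup_{k\in s^{-1}Ks}\|\lambda_kq\lambda_k^*-q\|_2=0 .
\]
\end{theorem}

No assumption is made on $\M$ beyond confinement. Some assumption on $\Gamma$ is needed (Example~\ref{ex:wreath}). The theorem yields a transfer principle from subgroups to subalgebras in which centralizers no longer appear.

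\begin{theorem}\label{thm:transfer}
For a finitely generated i.c.c.\ group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item Every confined subgroup of $\Gamma$ has finite index.
\item A subalgebra $\M\le L(\Gamma)$ is confined if and only if $L(\Gamma)\prec\M$.
\end{enumerate}
\end{theorem}

The relation $L(\Gamma)\prec\M$ says that a corner of the inclusion has finite index. Combining this with the theorem of \cite{BGL} quoted above gives its operator-algebraic form.

\begin{cor}\label{cor:lattice}
Let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group of real rank at least two, with trivial center and no compact factors. Then $\M\le L(\Gamma)$ is confined if and only if $L(\Gamma)\prec\M$. In particular, an irreducible subfactor of $L(\Gamma)$ is confined if and only if it has finite Jones index.
\end{cor}

When every simple factor has higher rank, the corollary can also be deduced from property (T) and the classification of stationary characters in \cite{BH}. Our proof uses neither. It applies equally to cocompact irreducible lattices in $\mathrm{PSL}_2(\mathbb R)\times\mathrm{PSL}_2(\mathbb R)$, which have the Haagerup property.

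The space of subalgebras is not compact. For this reason Amrutam and Jiang pass to the positive definite functions $\phi_\M(g)=\|\E_\M(\lambda_g)\|_2^2$, whose pointwise closure $\mathcal X_\Gamma$ is a compact $\Gamma$-space. They call a minimal closed invariant subset of $\mathcal X_\Gamma$ a \emph{uniformly recurrent state}, and they construct exotic ones, which do not consist of indicator functions of subgroups. Our last main result describes how far from subgroups these can be.

\begin{theorem}\label{thm:states}
Suppose that the countably infinite group $\Gamma$ is either
\begin{itemize}
\item[(a)] $C^*$-simple, with amenable centralizers of non-trivial elements, or
\item[(b)] Zariski dense in a non-compact connected simple Lie group with trivial center.
\end{itemize}
Then every element of a uniformly recurrent state of $\Gamma$ is a diagonal matrix coefficient of a countable direct sum
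\[
\bigoplus\nolimits_j\Ind_{H_j}^\Gamma\rho_j ,
\]
where each $H_j$ belongs to a (possibly trivial) URS and each $\rho_j$ is a finite-dimensional unitary representation of $H_j$.
\end{theorem}

Case (a) covers the non-elementary torsion-free hyperbolic groups. Case (b) covers irreducible lattices of any rank in center-free semisimple Lie groups without compact factors, by projecting to a simple factor. Along the way we settle two questions raised in \cite[Section~3]{AJ}. For i.c.c.\ groups, confinement passes to subalgebras of finite index (Proposition~\ref{prop:index}), and it need not be preserved by unitary conjugation (Example~\ref{ex:unitary}).

The proofs concern the conjugation action of $\Gamma$ on the basic construction $\langle L(\Gamma),e_\M\rangle$, and the weak limits of the elements $s^{-1}gs$ in this action. We first show that these limits are locally Hilbert--Schmidt. This step is in the spirit of Ornstein's mixing criterion \cite{Orn}. Next, at a generic point of the Furstenberg boundary, we show that they are partial permutations of a family of matrix algebras. Here we use boundary rigidity as in \cite{KK} and generic continuity as in \cite{GW}. Finally, a martingale argument turns almost invariance under the generators of a subgroup into almost invariance under the whole subgroup. It is this argument that replaces property (T).

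The paper is organized as follows. Section~\ref{sec:preliminaries-start} recalls the background. Section~\ref{sec:basic} answers the two questions and proves the Hilbert--Schmidt estimate. Section~\ref{sec:boundary} contains the boundary argument. Theorems~\ref{thm:main} and~\ref{thm:transfer} are proved in Subsection~\ref{subsec:proofs}, and Theorem~\ref{thm:states} in Subsection~\ref{subsec:states}.

\section{Preliminaries}\label{sec:preliminaries-start}\label{sec:prelim}

Throughout, $\Gamma$ is countably infinite, and von Neumann subalgebras are unital. The group acts on positive definite functions by $(s\cdot\phi)(g)=\phi(s^{-1}gs)$. By \cite[Section~4]{AJ}, a subalgebra $\M\le L(\Gamma)$ is confined if and only if $\delta_e$ is not in the pointwise closure of $\Gamma\cdot\phi_\M$. We use only this description. Since $\phi_{L(H)}=\mathbf 1_H$, the algebra $L(H)$ is confined exactly when $H$ is.

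\subsection{The basic construction}
To treat Theorem~\ref{thm:states} at the same time, we allow a larger ambient algebra. Let $(\N,\tau)$ be a tracial von Neumann algebra with separable predual that contains $L(\Gamma)$ with its canonical trace, and let $\M\le\N$. We define $\phi_\M$ by the same formula as before.

Let $\cP=\langle\N,e_\M\rangle\subset\mathbb B(L^2(\N))$, with its semifinite trace $\Tr(xe_\M y)=\tau(xy)$. Put
\[
\cH=L^2(\cP,\Tr),\qquad \fn=\cP\cap\cH .
\]
The Hilbert space $\cH$ is separable, and multiplication is a bounded bilinear map $\cH\times\cH\to L^1(\cP)$. For $\eta\in\fn$ we write $R_\eta$ for right multiplication by $\eta$ on $\cH$. The subspace $\N e_\M$ is dense in $\cH e_\M$, and
\begin{equation}\label{eq:basic}
\|xe_\M\|_2=\|x\|_2,\qquad \langle T\hat x,\hat x\rangle=\Tr(Txe_\M x^*)\qquad(x\in\N,\ T\in\cP).
\end{equation}
We write $\alpha_g$ for conjugation by $\lambda_g$, both on $\cP$ and on $\cH$. Then $\phi_\M(g)=\langle\alpha_ge_\M,e_\M\rangle$.

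By Popa's theorem (\cite[Section~2]{Pop}; see also \cite[Appendix~F]{BO}), the following are equivalent for a subgroup $K\le\Gamma$, and we then write $L(K)\prec\M$.
\begin{itemize}
\item A corner of $L(K)$ embeds into $\M$ inside $\N$.
\item There is no sequence $k_n\in K$ with $\|\E_\M(x\lambda_{k_n}y)\|_2\to0$ for all $x,y\in\N$.
\item The algebra $L(K)'\cap\cP$ contains a non-zero projection of finite trace.
\item The group $\alpha(K)$ fixes a non-zero vector of $\cH$.
\end{itemize}
If $\M$ is an irreducible subfactor of $\N=L(\Gamma)$, then $\N'\cap\cP=\mathbb C$. In that case $L(\Gamma)\prec\M$ means that $\Tr(1)=[L(\Gamma):\M]$ is finite.

\subsection{Limits of conjugates}
Left and right translations of $\Gamma$ extend to commuting homeomorphisms of the space $\beta\Gamma$ of ultrafilters. A statement holds for \emph{$p$-most} $s$ if the set where it holds belongs to $p$. For $p\in\beta\Gamma$ and $g\in\Gamma$, define
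\[
W_p(g)=\lim_{s\to p}\alpha_{s^{-1}gs}\in\mathbb B(\cH)
\]
in the weak operator topology. This contraction depends weakly continuously on $p$, and
\begin{equation}\label{eq:equiv}
W_p(g)^*=W_p(g^{-1}),\qquad W_{tp}(g)=W_p(t^{-1}gt),\qquad W_{pa^{-1}}(g)=\alpha_aW_p(g)\alpha_a^{-1}.
\end{equation}
Any weak limit $V$ of operators $\alpha_a$ satisfies $V(\xi^*)=(V\xi)^*$ and $V\fn\subset\fn$.

\subsection{The Furstenberg boundary}
Let $X=\partial_F\Gamma$. We use two classical properties of this compact Hausdorff $\Gamma$-space \cite{Gla,KK}. First, for every non-empty compact $\Gamma$-space $Z$ there is a continuous equivariant map $X\to\Prob(Z)$. Second, the only continuous equivariant map $X\to\Prob(X)$ is $x\mapsto\delta_x$. We also recall that $\Gamma$ is $C^*$-simple if and only if it acts freely on $X$ \cite{KK,BKKO}.

\section{Basic properties of confined subalgebras and centralizers}\label{sec:basic}

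\subsection{Finite index and unitary conjugacy}
We begin with the two questions from \cite{AJ}. Neither answer needs the machinery of the later sections.

\begin{prop}\label{prop:index}
Let $\Gamma$ be i.c.c., and let $\M_0\le\M\le L(\Gamma)$, where $\M_0$ has finite Pimsner--Popa index in $\M$. If $\M$ is confined, then so is $\M_0$.
\end{prop}
\begin{proof}
Finite index means that $C\E_{\M_0}-\mathrm{id}$ is a positive map on $\M$ for some $C$. By \cite[Theorem~1]{FK}, it is completely positive after increasing $C$. Thus $\Theta=C\E_{\M_0}-\E_\M$ is completely positive on $L(\Gamma)$. Consequently the function
\[
g\mapsto\tau(\Theta(\lambda_g)\lambda_g^*)=C\phi_{\M_0}(g)-\phi_\M(g)
\]
is positive definite.

Suppose that $s_n\cdot\phi_{\M_0}\to\delta_e$, and let $\psi$ be a limit point of $s_n\cdot\phi_\M$. Then $C\delta_e-\psi$ is positive definite. So $\psi$ is a coefficient of the regular representation, and it vanishes at infinity. Since $\Gamma$ is i.c.c., B.~H.~Neumann's lemma gives $t_n\in\Gamma$ with $t_n^{-1}gt_n\to\infty$ for all $g\ne e$. Hence $t_n\cdot\psi\to\delta_e$, and $\M$ is not confined.
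\end{proof}

\begin{example}[Confinement is not a unitary invariant]\label{ex:unitary}
Let $D=\langle a,b\mid a^2,b^2\rangle$ and $\Gamma=D*\langle c\rangle$, with $c$ of infinite order. The kernel $N$ of the retraction onto $D$ is freely generated by the elements $c_d=d^{-1}cd$, $d\in D$. Let $D^+$ be the set of reduced words ending in $a$, so that $D=D^+\sqcup D^+a$. Let $H$ be the normal closure in $N$ of $\{c_d:d\in D^+\}$.

For fixed $d$, the word $d(ab)^n$ eventually ends in $b$. It follows that $(ab)^{-n}g(ab)^n$ eventually lies outside $H$ for each $g\ne e$. So $L(H)$ is not confined.

Now consider the unitary $u=(1+i\lambda_a)/\sqrt2$. We have
\[
u^*\lambda_gu=\tfrac12(\lambda_g+\lambda_{aga}+i\lambda_{ga}-i\lambda_{ag}).
\]
If $g$ is conjugate to $c$, then $g$ and $aga$ are $N$-conjugate to $c_d$ and $c_{da}$ for some $d$. Exactly one of them lies in $H$, while $ga,ag\notin N$. Thus $\phi_{uL(H)u^*}=1/4$ on the conjugacy class of $c$, and $uL(H)u^*$ is confined.
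\end{example}

\subsection{Mixing directions}
Large centralizers can support confined subalgebras that have nothing to do with subgroups.

\begin{example}\label{ex:wreath}
Let $\Gamma=\mathbb Z\wr\mathbb Z$, and identify the algebra of the base group with $\bigotimes_{\mathbb Z}L^\infty(\mathbb T)$. Let $\M=\bigotimes_{\mathbb Z}\mathcal D$, where $\mathcal D\le L^\infty(\mathbb T)$ is two-dimensional. This subalgebra is invariant and non-trivial, hence confined. By the Riemann--Lebesgue lemma, $\|\E_\M(\lambda_{ak^nb})\|_2\to0$ for all $a,b\in\Gamma$ and $k\ne e$. So no non-trivial subgroup $K$ satisfies $L(K)\prec\M$.
\end{example}

Our hypotheses on centralizers are used only to show that the following set is non-empty.

\begin{definition}
The set of \emph{mixing directions} for $\N$ is
\[
Z(\N)=\Big\{p\in\beta\Gamma:\ \lim_{s\to p}\alpha_{s^{-1}gs}(x)=\tau(x)1\text{ ultraweakly, for all }x\in\N,\ g\ne e\Big\}.
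\]
\end{definition}

This set is closed and invariant under left and right translations. For $p\in Z(\N)$ and $g\ne e$, the elements $s^{-1}gs$ tend to infinity along $p$. Indeed, if $s^{-1}gs=h$ for $p$-most $s$, then the defining condition fails for $x=\lambda_h$.

\begin{lemma}\label{lem:mixing}
If $\Gamma$ has unconfined centralizers, then $Z(L(\Gamma))\ne\emptyset$.
\end{lemma}
\begin{proof}
By compactness there is $p\in\beta\Gamma$ such that, for all $g,a\ne e$, the elements $s^{-1}gs$ and $a$ do not commute for $p$-most $s$. In particular $s^{-1}gs\to\infty$ along $p$. For $a,b\ne e$ and $r\in\beta\Gamma$, put
\[
T_{a,b}(r)=\{g:\ (s^{-1}gs)a(s^{-1}gs)^{-1}=b\text{ for $r$-most }s\}.
\]
If $g,h\in T_{a,b}(p)$, then $s^{-1}h^{-1}gs$ commutes with $a$ for $p$-most $s$, so $g=h$. Let $r=\lim_{t\to p}tp$. An element $g$ lies in $T_{a,b}(r)$ if and only if $t^{-1}gt\in T_{a,b}(p)$ for $p$-most $t$. For $g\ne e$ this is impossible, because $T_{a,b}(p)$ is finite. Hence $\langle\alpha_{s^{-1}gs}(\lambda_a),\lambda_b\rangle\to0$ along $r$ for all $g,a,b\ne e$, which means that $r\in Z(L(\Gamma))$.
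\end{proof}

Along a mixing direction, the limits $W_p(g)$ are locally Hilbert--Schmidt. This is the only point where we use that $\cP$ is a basic construction.

\begin{prop}\label{prop:HS}
Let $p\in Z(\N)$, $g\ne e$ and $V=W_p(g)$. For orthonormal $\xi_1,\dots,\xi_n\in\cH$ we have
\[
\sum_j(V\xi_j)^*(V\xi_j)\le1 .
\]
Consequently $V\cH\subset\fn$, and $\|R_\eta V\|_{\HS}\le\|\eta\|_2$ for every $\eta\in\fn$.
\end{prop}
\begin{proof}
Let $y_1,\dots,y_n\in\N$, and write $\sigma=s^{-1}gs$. As $s\to p$,
\[
\Big\|\sum_jy_j^*\,\alpha_\sigma\xi_j\Big\|_2^2=\sum_{j,l}\langle\alpha_\sigma^{-1}(y_ly_j^*)\xi_j,\xi_l\rangle\longrightarrow\sum_j\|y_j\|_2^2 .
\]
Hence $\|\sum_jy_j^*V\xi_j\|_2^2\le\sum_j\|y_j\|_2^2$. For $x\in\N$, it follows that
\[
\Big|\sum_j\langle(V\xi_j)xe_\M,y_je_\M\rangle\Big|
=\Big|\Tr\Big(\sum_jy_j^*(V\xi_j)\,xe_\M\Big)\Big|
\le\|x\|_2\Big(\sum_j\|y_je_\M\|_2^2\Big)^{1/2}.
\]
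Since $\N e_\M$ is dense in $\cH e_\M$, we get $\sum_j\|(V\xi_j)xe_\M\|_2^2\le\|x\|_2^2$. In other words, $h=\sum_j(V\xi_j)^*(V\xi_j)\in L^1(\cP)_+$ satisfies $\Tr(hxe_\M x^*)\le\|x\|_2^2$. Applying \eqref{eq:basic} to the bounded truncations of $h$ shows that $h\le1$. Finally, $\sum_j\|(V\xi_j)\eta\|_2^2=\Tr(\eta^*h\eta)\le\|\eta\|_2^2$.
\end{proof}

\section{A boundary approach to confinement}\label{sec:boundary}

All our main results follow from the next theorem. We write $1_B$ for the unit of a finite-dimensional $*$-algebra $B\subset\fn$. It is a projection of finite trace.

\begin{theorem}\label{thm:blocks}
Suppose that $Z(\N)\ne\emptyset$. Then there are a non-empty minimal closed left-invariant set $\mathcal L\subset Z(\N)$ and a countable, possibly empty, family $\cB$ of mutually orthogonal $*$-subalgebras of $\fn$, each isomorphic to a full matrix algebra, such that the following hold for every $p\in\mathcal L$.
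\begin{enumerate}
\item For $g\ne e$, the operator $W_p(g)$ vanishes on $(\bigoplus_{B\in\cB}B)^\perp$. On each $B\in\cB$ it is either zero or an isometric $*$-isomorphism onto a member of $\cB$.
\item Let $B\in\cB$, and let $K\le\Gamma$ be finitely generated with $W_p(g)1_B=1_B$ for all $g\in K$. Then
\[
\lim_{s\to p}\ \sup_{g\in K}\|\alpha_{s^{-1}gs}(1_B)-1_B\|_2=0 .
\]
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections. We write $Z=Z(\N)$.

\subsection{A generic boundary point}
Let $a\in\Gamma$ act on $Z$ by $p\mapsto pa^{-1}$. Fix a continuous equivariant map $y\mapsto m_y$ from $X$ to $\Prob(Z)$. The ultrafilters in the support of $m_y$ contract every measure to $y$.

\begin{lemma}\label{lem:contract}
Let $y\in X$, and let $p$ lie in the closure of the set of left translates of $\supp m_y$. Then $\lim_{s\to p}s^{-1}\nu=\delta_y$ for every $\nu\in\Prob(X)$.
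\end{lemma}
\begin{proof}
The map $c_\nu(p)=\lim_{s\to p}s^{-1}\nu$ is continuous, and $c_\nu(pa^{-1})=a\,c_\nu(p)$. So $y\mapsto\int c_\nu\,dm_y$ is a continuous equivariant map $X\to\Prob(X)$, and it must be $y\mapsto\delta_y$. Integrating non-negative continuous functions that vanish at $y$, we see that $c_\nu=\delta_y$ on $\supp m_y$. This holds for all $\nu$. The lemma now follows from $c_\nu(tp)=c_{t^{-1}\nu}(p)$ and continuity.
\end{proof}

Choose weights $w_g>0$ for $g\ne e$, with sum $1$. Define positive contractions $A_y$ on $\cH$ by
\[
\langle A_y\xi,\xi\rangle=\sum_{g\ne e}w_g\int_Z\|W_p(g)^*\xi\|_2^2\,dm_y(p).
\]
Expanding in an orthonormal basis shows that each integrand is an increasing limit of continuous functions. Thus it is lower semicontinuous, and so is $y\mapsto\langle A_y\xi,\xi\rangle$. By \eqref{eq:equiv}, Proposition~\ref{prop:HS} and the inequality $A_y^2\le A_y$,
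\begin{equation}\label{eq:A}
\alpha_aA_y=A_{ay}\alpha_a,\qquad \|R_\eta A_y\|_{\HS}\le\|\eta\|_2\quad(\eta\in\fn).
\end{equation}

The maps $y\mapsto A_y\xi$ and $y\mapsto R_\eta A_y$ take values in separable Hilbert spaces, namely $\cH$ and the Hilbert--Schmidt operators. They are weakly Borel, hence Borel. Borel sets have the Baire property, so each of these maps has a continuous restriction to a comeager set. Let $\xi$ and $\eta$ run through a countable dense subset of $\fn$, and use the uniform bounds to pass to all vectors. We obtain a $\Gamma$-invariant comeager, hence dense, set $X_0\subset X$ on which all these maps are continuous.

From now on we fix $x\in X_0$, and we put
\[
A=A_x,\qquad \cK=\overline{A\cH}.
\]
By lower semicontinuity, $A\xi=0$ if and only if $W_p(g)^*\xi=0$ for all $p\in\supp m_x$ and $g\ne e$. So $\cK$ is the closed span of the ranges of these $W_p(g)$. In particular $\cK^*=\cK$.

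For an open neighborhood $U$ of $x$, let $\cV_U$ be the weak closure of $\{\alpha_a:aU\cap U\ne\emptyset\}$. Put
\[
\cV=\bigcap\nolimits_U\cV_U .
\]
This set is weakly compact and closed under adjoints. It contains $W_p(g)$ for all $p\in\supp m_x$ and $g\in\Gamma$. Indeed, for any $y\in X$ the element $s^{-1}gs$ maps $s^{-1}y$ to $s^{-1}gy$, and both points tend to $x$ along $p$ by Lemma~\ref{lem:contract}.

A weak limit of automorphisms need not be multiplicative. The key observation is that the elements of $\cV$ are multiplicative on $\cK$.

\begin{lemma}\label{lem:mult}
Let $V\in\cV$. Then $V\cK\subset\cK$, and $V(\xi\eta)=V(\xi)V(\eta)$ for all $\xi\in\cK$ and $\eta\in\fn$.
\end{lemma}
\begin{proof}
Since $X_0$ is dense and invariant, there are nets $a_i\in\Gamma$ and $y_i\in X_0$ such that $y_i\to x$, $a_iy_i\to x$ and $\alpha_{a_i}\to V$ weakly. By \eqref{eq:A} and continuity on $X_0$,
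\[
\|\alpha_{a_i}A\xi-A_{a_iy_i}\alpha_{a_i}\xi\|_2=\|A\xi-A_{y_i}\xi\|_2\to0\qquad(\xi\in\cH).
\]
The self-adjoint operators $A_{a_iy_i}$ converge strongly to $A$. Taking weak limits therefore gives $VA=AV$, and so $V\cK\subset\cK$.

Let $\zeta\in\fn$. The operators $R_\zeta A_{a_iy_i}$ converge in norm to the compact operator $R_\zeta A$. Hence $R_\zeta\alpha_{a_i}A\xi$ converges in norm to $R_\zeta AV\xi=R_\zeta VA\xi$. By density,
\[
\|\alpha_{a_i}(\xi)\zeta-V(\xi)\zeta\|_2\to0\qquad(\xi\in\cK).
\]
Applying this to $\xi^*\in\cK$, we obtain
\[
\langle V(\xi\eta),\zeta\rangle=\lim_i\langle\alpha_{a_i}\eta,\alpha_{a_i}(\xi^*)\zeta\rangle=\langle V\eta,V(\xi^*)\zeta\rangle=\langle V(\xi)V(\eta),\zeta\rangle .\qedhere
\]
\end{proof}

\subsection{Blocks}
A closed subspace $\cI=\cI^*$ of $\cK$ is a \emph{summand} if $\xi\eta=0$ for all $\xi\in\cK\ominus\cI$ and $\eta\in\cI$. A \emph{block} is a summand that is a $*$-subalgebra of $\fn$ isomorphic to a full matrix algebra. Let $\cB$ be the set of blocks.

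If $\cI$ is a summand, let $z\in\cP$ be the supremum of the left supports of its elements. The orthogonal projection $P_\cI\colon\cK\to\cI$ is then given by $\xi\mapsto z\xi=\xi z$. Since left and right multiplications commute, the projections onto any two summands commute. So $P_\cI$ restricts to an idempotent $B$-bimodule map on each block $B$. We conclude that
\begin{equation}\label{eq:dich}
B\subset\cI\quad\text{or}\quad B\perp\cI .
\end{equation}
In particular, distinct blocks are orthogonal, and $\cB$ is countable.

\begin{lemma}\label{lem:partial}
Let $V\in\cV$. Then $V|_\cK$ is a partial isometry whose initial and final spaces are summands. On each block, $V$ is either zero or an isometric $*$-isomorphism onto a block.
\end{lemma}
\begin{proof}
Let $\xi\in\cK$ and $\eta,\zeta\in\fn$. By Lemma~\ref{lem:mult},
\[
\langle V^*(V(\xi)\eta),\zeta\rangle=\langle\eta,V(\xi^*)V(\zeta)\rangle=\langle\eta,V(\xi^*\zeta)\rangle=\langle\xi V^*(\eta),\zeta\rangle .
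\]
The same lemma, applied to $V^*$ and $V\xi\in\cK$, gives $V^*(V(\xi)\eta)=V^*V(\xi)V^*(\eta)$. Comparing the two formulas and using continuity, we get
\begin{equation}\label{eq:ann}
(\xi-V^*V\xi)\,V^*(\eta)=0\qquad(\xi\in\cK,\ \eta\in\cH).
\end{equation}

Put $\cI=\overline{V^*\cK}$. If $\xi\in\cI$, then $\theta=\xi-V^*V\xi$ and $\theta^*$ lie in $\cI$. So $\theta\theta^*=0$ by \eqref{eq:ann}, and $V^*V\xi=\xi$. If $\xi\in\cK\ominus\cI$, then $V\xi$ both lies in $\cK$ and is orthogonal to it. So $V\xi=0$, and $\xi\cI=0$ by \eqref{eq:ann}. Thus $V|_\cK$ is a partial isometry, and its initial space $\cI$ is a summand. By symmetry, so is its final space $\cJ$.

Let $B$ be a block. By \eqref{eq:dich}, either $VB=0$ or $B\subset\cI$. In the second case $V|_B$ is an isometric $*$-homomorphism, and
\[
\cK\ominus VB=V(\cI\ominus B)\oplus(\cK\ominus\cJ).
\]
The first term annihilates $VB$ by Lemma~\ref{lem:mult}, and the second does because $\cJ$ is a summand. So $VB$ is a block.
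\end{proof}

A second use of the Hilbert--Schmidt estimate shows that there are enough blocks.

\begin{lemma}\label{lem:atomic}
For $p\in\supp m_x$ and $g\ne e$, the range of $W_p(g)$ is an orthogonal sum of blocks.
\end{lemma}
\begin{proof}
Put $V=W_p(g)$. Both $V$ and $V^*$ have range in $\cK$. By Lemma~\ref{lem:partial}, $V$ is a partial isometry on $\cH$ and $\cJ=V\cH$ is a summand. By Proposition~\ref{prop:HS}, $\cJ\subset\fn$, and $R_\eta$ is compact on $\cJ$ for every $\eta\in\fn$. For $\xi,\eta\in\cJ$, Lemma~\ref{lem:mult} gives $\xi\eta=V(V^*(\xi)V^*(\eta))\in\cJ$. So $\cJ$ is a $*$-algebra.

Let $\xi=\xi^*\in\cJ$. Since $\cJ$ is closed in $\cH$, it contains $h(\xi)\xi$ for every bounded Borel function $h$. Hence it contains the spectral projections of $\xi$ for sets bounded away from $0$. It follows that the projections in $\cJ$ span a dense subspace of $\cJ$.

Let $f\in\cJ$ be a projection. The operator $R_f$ is compact on $\cJ$ and is the identity on $\cJ f$, so $\cJ f$ is finite-dimensional. Therefore the span of $(\cJ f)(\cJ f)^*$ is a finite-dimensional $*$-ideal of $\cJ$ containing $f$. It is a direct sum of full matrix algebras $B$, each of which is again an ideal of $\cJ$. If $\xi\in\cJ\ominus B$ and $b\in B$, then $\xi b$ lies in $B$ and is orthogonal to $B$, so it is zero. As $\cJ$ is a summand, $B$ is a block.
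\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}(1)]
Choose $p_0\in\supp m_x$, and let $\mathcal L$ be a minimal closed left-invariant subset of $\overline{\Gamma p_0}$. For $p\in\mathcal L$ and $g\ne e$, the operator $W_p(g)$ is a weak limit of operators $W_{p_0}(t^{-1}gt)$. These belong to $\cV$. By Lemma~\ref{lem:atomic}, applied to their adjoints, they vanish on the orthogonal complement of the blocks. Both properties pass to the limit, and Lemma~\ref{lem:partial} finishes the proof.
\end{proof}

\subsection{From generators to subgroups}
An element $a$ with $aU\cap U\ne\emptyset$, for $U$ small, either almost fixes $1_B$ or moves it far away. We show that a random walk on $s^{-1}Ks$ is likely to satisfy this condition at all times. As its steps are short, it never crosses the gap.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}(2)]
Put $q=1_B$ and $\ell(a)=\|\alpha_aq-q\|_2/\|q\|_2$, so that $\ell(ab)\le\ell(a)+\ell(b)$. Fix $0<\varepsilon<1/2$. By Lemma~\ref{lem:partial}, $\langle Vq,q\rangle\in\{0,\|q\|_2^2\}$ for every $V\in\cV$. The sets $\cV_U$ are compact and decrease to $\cV$. So there is an open neighborhood $U$ of $x$ such that
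\begin{equation}\label{eq:gap}
aU\cap U\ne\emptyset\quad\Longrightarrow\quad \ell(a)<\varepsilon\ \text{ or }\ \ell(a)>1 .
\end{equation}

Let $\mu$ be the uniform measure on a finite generating set $S$ of $K$, and choose $\nu\in\Prob(X)$ with $\mu*\nu=\nu$. For $g\in S$, the vectors $\alpha_{s^{-1}gs}q$ converge to $q$ weakly along $p$, hence in norm. Together with Lemma~\ref{lem:contract}, this shows that $p$-most $s$ satisfy
\[
\ell(s^{-1}gs)<\varepsilon\quad(g\in S),\qquad \nu(sU)>1-\varepsilon .
\]
Fix such an $s$.

Let $k_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. Then $(k_n\nu)(X\setminus sU)$ is a non-negative martingale with initial value less than $\varepsilon$. By Doob's maximal inequality, with probability at least $1-2\varepsilon$ it stays below $1/2$ for all $n$. On this event, both $k_n^{-1}sU$ and $sU$ have $\nu$-measure greater than $1/2$. They therefore meet, and \eqref{eq:gap} applies to $s^{-1}k_ns$ for every $n$. If $\ell(s^{-1}k_ns)<\varepsilon$, then $\ell(s^{-1}k_{n+1}s)<2\varepsilon<1$, and \eqref{eq:gap} improves this bound to $\varepsilon$. By induction, $\ell(s^{-1}k_ns)<\varepsilon$ for all $n$ on this event.

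Put $T=\sum_{g\in S}\mu(g)\alpha_{s^{-1}gs}$. Since $\ell\le2$ everywhere, taking expectations gives
\[
\|T^nq-q\|_2\le5\varepsilon\|q\|_2\qquad(n\ge0).
\]
By the mean ergodic theorem, there is a $T$-fixed vector $\bar q$ with $\|\bar q-q\|_2\le5\varepsilon\|q\|_2$. By strict convexity of $\cH$, it is fixed by $s^{-1}Ks$. Hence $\ell\le10\varepsilon$ on $s^{-1}Ks$.
\end{proof}

\subsection{Confined subalgebras}\label{subsec:proofs}
We now read off the subgroups. In the setting of Theorem~\ref{thm:blocks}, for $p\in\mathcal L$ and $B\in\cB$, put
\[
H_B(p)=\{g\in\Gamma:W_p(g)1_B=1_B\},\qquad \psi_p=\lim_{s\to p}s\cdot\phi_\M .
\]

\begin{lemma}\label{lem:induced}
For each $B\in\cB$, the set $\cU_B=\{H_B(p):p\in\mathcal L\}$ is a URS. For each $p\in\mathcal L$, the function $\psi_p$ is a diagonal coefficient of the direct sum of the regular representation and countably many representations $\Ind_{H_B(p)}^\Gamma\rho_B$, with $\rho_B$ finite-dimensional.
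\end{lemma}
\begin{proof}
Let $\pi$ be the ultrapower of $\alpha$ along $p$, and let $\iota$ be the isometry $\xi\mapsto(\alpha_s\xi)_s$ from $\cH$ into the space of $\pi$. Then
\[
\iota^*\pi(g)\iota=W_p(g),\qquad \psi_p(g)=\langle\pi(g)\iota e_\M,\iota e_\M\rangle .
\]
By Theorem~\ref{thm:blocks}(1), the subspace $\pi(g)\iota B$ is either orthogonal to $\iota\cH$ or equal to $\iota B'$ for a block $B'$. So any two of the finite-dimensional subspaces $\pi(g)\iota B$, for $g\in\Gamma$ and $B\in\cB$, are equal or orthogonal. The stabilizer of $\iota B$ is $H_B(p)$, which is therefore a subgroup. On the closed span of these subspaces, $\pi$ is a direct sum of induced representations of the stated form, one for each orbit.

Let $\xi$ be the component of $e_\M$ orthogonal to all blocks. Then $\pi(g)\iota\xi\perp\iota\cH$ for $g\ne e$. So $\iota\xi$ is zero or generates a copy of the regular representation orthogonal to the span above. This proves the second assertion.

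For the first, the indicator function of $H_B(p)$ is $g\mapsto\langle W_p(g)1_B,1_B\rangle/\Tr(1_B)$, which depends continuously on $p$. Also $H_B(tp)=tH_B(p)t^{-1}$ by \eqref{eq:equiv}. Thus $\cU_B$ is a continuous equivariant image of the minimal set $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mixing}, Theorem~\ref{thm:blocks} applies with $\N=L(\Gamma)$. Fix $p\in\mathcal L$. Suppose that every $\cU_B$ is trivial. By Lemma~\ref{lem:induced}, $\psi_p$ is a coefficient of a multiple of the regular representation, so it vanishes at infinity. Since $s^{-1}gs\to\infty$ along $p$ for $g\ne e$, we get $\lim_{s\to p}s\cdot\psi_p=\delta_e$. But $\psi_p$ lies in the orbit closure of $\phi_\M$, so this contradicts confinement.

Hence some $\cU=\cU_B$ is non-trivial. Take $q=1_B$. The uniform statement is Theorem~\ref{thm:blocks}(2). If $s^{-1}Ks$ moves $q$ by at most $\|q\|_2/2$, then the vector of least norm in the closed convex hull of the orbit of $q$ is non-zero and fixed by $s^{-1}Ks$. Its image under $\alpha_s$ is fixed by $K$, so $L(K)\prec\M$.
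\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Assume (1). We first check that $\Gamma$ has unconfined centralizers. Let $p$ belong to a minimal closed left-invariant subset of $\beta\Gamma$, and let $a\ne e$. The subgroup $\lim_{s\to p}sC_\Gamma(a)s^{-1}$ belongs to a URS, so it is trivial or confined. If it is confined, it has finite index and is finitely generated. It is then contained in some $sC_\Gamma(a)s^{-1}$, contrary to the i.c.c.\ property. So all these limits are trivial. For any finite $F\subset\Gamma\setminus\{e\}$, $p$-most $s$ therefore satisfy the required condition.

Let $\M$ be confined, and let $H$ belong to the URS given by Theorem~\ref{thm:main}. Then $H$ is confined, so it has finite index and is finitely generated. Hence $L(H)'\cap\cP$ contains a non-zero projection of finite trace. Summing its conjugates over $\Gamma/H$ gives a non-zero $\Gamma$-fixed vector of $\cH$, so $L(\Gamma)\prec\M$.

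Conversely, let $f\in L(\Gamma)'\cap\cP$ be a non-zero projection of finite trace. The projections $\alpha_g(e_\M)$ have supremum $1$, so $\langle e_\M,f\rangle>0$. Thus $\phi_\M-c$ is positive definite for some constant $c>0$, and the same holds for every function in the orbit closure of $\phi_\M$. As $\Gamma$ is infinite, $\delta_e-c$ is not positive definite. So $\M$ is confined, and (2) holds.

Now assume (2), and let $H\le\Gamma$ have infinite index. By Neumann's lemma, some sequence in $\Gamma$ eventually leaves each set $aHb$. Therefore $L(\Gamma)\not\prec L(H)$, and $H$ is not confined.
\end{proof}

Corollary~\ref{cor:lattice} follows, since the lattices in question are finitely generated and i.c.c., and they satisfy (1) by \cite{BGL}. Theorem~\ref{thm:transfer} also applies to Tarski monsters. These groups are simple and have countably many subgroups,\footnote{A countable URS is finite, so its members have normalizers of finite index.} so their only URSs are $\{\{e\}\}$ and $\{\Gamma\}$.

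\subsection{Uniformly recurrent states}\label{subsec:states}
A general element of $\mathcal X_\Gamma$ comes from a subalgebra of the tracial ultrapower $L(\Gamma)^\omega$. We therefore need mixing directions for subalgebras of the ultrapower. We obtain them from an auxiliary compact space.

\begin{lemma}\label{lem:Y}
Let $\Gamma$ be as in Theorem~\ref{thm:states}. There is a compact $\Gamma$-space $Y$ with the following properties.
\begin{enumerate}
\item For $a\ne e$, the centralizer $C_\Gamma(a)$ fixes a probability measure on $Y$.
\item For every finite $F\subset\Gamma\setminus\{e\}$, finite Radon measure $\nu$ on $Y$, and $\varepsilon>0$, there are $s\in\Gamma$ and an open $U\subset Y$ such that $FU\cap U=\emptyset$ and $(s\nu)(Y\setminus U)<\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), take $Y=\partial_F\Gamma$. The action on it is free, minimal and strongly proximal.

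In case (b), let $G$ be the ambient group and $\mathfrak g$ its Lie algebra. Under conjugation, $\operatorname{End}(\mathfrak g)$ is the direct sum of its fixed subspace and non-trivial irreducible real representations $E_1,\dots,E_r$. Put $Y=\bigsqcup_j\mathbb P(E_j)$. If $a\ne e$, then $\operatorname{Ad}(a)$ has a non-zero component in some $E_j$, and this component is fixed by $C_\Gamma(a)$. This gives (1).

The group $\Gamma$ contains a loxodromic element $\gamma$ \cite[Chapter~6]{BQ}. Choose a maximal split torus and a minimal parabolic subgroup $P$ so that the hyperbolic part of $\gamma$ lies in the open positive Weyl chamber. Let $E_j^+\subsetneq E_j$ be the highest restricted weight space, and let $E_j^-$ be the sum of the other weight spaces. Put $Y^\pm=\bigsqcup_j\mathbb P(E_j^\pm)$. For $y\notin Y^-$, the points $\gamma^ky$ approach $Y^+$ as $k\to\infty$.

Since $P$ preserves $E_j^+$, the Bruhat decomposition shows that each $gE_j^+$ either equals $E_j^+$ or meets it trivially. The stabilizer of $E_j^+$ is a proper Zariski-closed subgroup of the simple group $G$, so it contains no non-trivial conjugacy class. By Zariski density, there is $t\in\Gamma$ with $FtY^+\cap tY^+=\emptyset$. Choose an open $U\supset tY^+$ with $FU\cap U=\emptyset$.

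By irreducibility and Zariski density, we can choose $t_1,t_2,\ldots\in\Gamma$ so that, for each $j$ and $n$, the subspace $t_n^{-1}E_j^-$ contains no non-zero intersection of some of its predecessors. Each point of $Y$ then lies in at most $\max_j\dim E_j$ of the sets $t_n^{-1}Y^-$. So $(t_n\nu)(Y^-)<\varepsilon$ for some $n$, and $s=t\gamma^kt_n$ satisfies (2) for large $k$.
\end{proof}

\begin{lemma}\label{lem:ultra}
Let $\Gamma$ be as in Theorem~\ref{thm:states}, and let $L(\Gamma)\le\N\le L(\Gamma)^\omega$. Then $Z(\N)\ne\emptyset$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Y}(1), there are measures $\nu_a\in\Prob(Y)$, for $a\ne e$, such that $\nu_{gag^{-1}}=g\nu_a$. Fix a finite $F\subset\Gamma\setminus\{e\}$, a number $\varepsilon>0$, and elements $x^1,\dots,x^k\in\N$ of trace zero with $\|x^j\|_2\le1$. Represent $x^j$ by a bounded sequence $(x_n^j)_n$ of elements of trace zero, with Fourier coefficients $x_n^j(a)$. Apply Lemma~\ref{lem:Y}(2) to
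\[
\nu=\lim_{n\to\omega}\sum_j\sum_{a\ne e}|x_n^j(a)|^2\,\nu_a
\]
to obtain $s$ and $U$. Put $D=\{a\ne e:\nu_a(s^{-1}U)>1/2\}$. Then $\sigma D\sigma^{-1}\cap D=\emptyset$ for all $\sigma\in s^{-1}Fs$. Since $Y\setminus s^{-1}U$ is closed,
\[
\lim_{n\to\omega}\sum_j\sum_{a\notin D}|x_n^j(a)|^2\le2\nu(Y\setminus s^{-1}U)<2\varepsilon .
\]
It follows that $|\langle\alpha_\sigma(x^j),x^l\rangle|\le2\sqrt{2\varepsilon}$ for all $j,l$ and all $\sigma\in s^{-1}Fs$. Compactness of $\beta\Gamma$ now yields a mixing direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
Let $\mathcal Y\subset\mathcal X_\Gamma$ be a uniformly recurrent state, and choose $\psi=\lim_n\phi_{\M_n}$ in $\mathcal Y$. Let $\mathcal Q=\prod_\omega\M_n\le L(\Gamma)^\omega$. Then $\psi(g)=\|\E_{\mathcal Q}(\lambda_g)\|_2^2$.

Starting from $L(\Gamma)$ and repeatedly adjoining images under $\E_{\mathcal Q}$, we obtain a subalgebra $\N\le L(\Gamma)^\omega$ with separable predual such that $\E_{\mathcal Q}(\N)\subset\N$. For $\M=\mathcal Q\cap\N$ we have $\phi_\M=\psi$. By Lemma~\ref{lem:ultra}, Theorem~\ref{thm:blocks} applies. The map $p\mapsto\psi_p$ from $\mathcal L$ to $\mathcal Y$ is continuous and equivariant, so it is surjective by minimality of $\mathcal Y$. The theorem now follows from Lemma~\ref{lem:induced}.
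\end{proof}

\begin{example}[Higher-rank lattices]
Let $\Gamma$ be as in Corollary~\ref{cor:lattice}. Each $H_j$ in Theorem~\ref{thm:states} is then trivial or of finite index. So an element of a uniformly recurrent state is a sum of two positive definite functions, one vanishing at infinity and one almost periodic. Conjugating along a mixing direction replaces the first by a multiple of $\delta_e$. Functions of the resulting form constitute a set that contains the orbit closure of each of its members. By minimality, every element of a uniformly recurrent state therefore has the form
\[
t\,\delta_e+(1-t)\,\varphi\qquad(0\le t\le1),
\]
with $\varphi$ a normalized almost periodic positive definite function. This applies in particular to the exotic states of $\mathrm{SL}_3(\mathbb Z)$ found in \cite{AJ}.
\end{example}

Our proof of Theorem~\ref{thm:main} treats finitely generated subgroups one at a time, and it leaves the following question open.

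\begin{question}
In the setting of Theorem~\ref{thm:main}, is there a single subgroup $K$ with $L(K)\prec\M$ whose Chabauty orbit closure contains a non-trivial URS?
\end{question}

\begin{thebibliography}{AGHJ26}

\bibitem[AGHJ26]{AGHJ} T.~Amrutam, Y.~Glasner, Y.~Hartman and Y.~Jiang, \emph{Invariant random maps and boomerang subalgebras of group von Neumann algebras}, arXiv:2610.41417.

\bibitem[AHO25]{AHO} T.~Amrutam, Y.~Hartman and H.~Oppelmayer, \emph{On the amenable subalgebras of group von Neumann algebras}, J. Funct. Anal. \textbf{288} (2025).

\bibitem[AJ23]{AJ23} T.~Amrutam and Y.~Jiang, \emph{On invariant von Neumann subalgebras rigidity property}, J. Funct. Anal. \textbf{284} (2023).

\bibitem[AJ26]{AJ} T.~Amrutam and Y.~Jiang, \emph{$C^*$-simplicity, confined subalgebras, and operator algebraic uniform recurrence}, arXiv:2604.18458.

\bibitem[AKP26]{AKP} T.~Amrutam, M.~Klisse and M.~Pagliero, \emph{Inner $C^*$-selfless groups}, arXiv:2610.40198.

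\bibitem[BGL24]{BGL} U.~Bader, T.~Gelander and A.~Levit, \emph{Spectral gap for products and a strong normal subgroup theorem}, arXiv:2411.07033.

\bibitem[BQ16]{BQ} Y.~Benoist and J.-F.~Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[BH21]{BH} R.~Boutonnet and C.~Houdayer, \emph{Stationary characters on lattices of semisimple Lie groups}, Publ. Math. IH\'ES \textbf{133} (2021), 1--46.

\bibitem[BKKO17]{BKKO} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES \textbf{126} (2017), 35--71.

\bibitem[BO08]{BO} N.~P.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[CDS23]{CDS} I.~Chifan, S.~Das and B.~Sun, \emph{Invariant subalgebras of von Neumann algebras arising from negatively curved groups}, J. Funct. Anal. \textbf{285} (2023).

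\bibitem[FG23]{FG} M.~Fraczyk and T.~Gelander, \emph{Infinite volume and infinite injectivity radius}, Ann. of Math. \textbf{197} (2023), 389--421.

\bibitem[FK98]{FK} M.~Frank and E.~Kirchberg, \emph{On conditional expectations of finite index}, J. Operator Theory \textbf{40} (1998), 87--111.

\bibitem[Gla76]{Gla} S.~Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.

\bibitem[GW15]{GW} E.~Glasner and B.~Weiss, \emph{Uniformly recurrent subgroups}, Contemp. Math. \textbf{631} (2015), 63--75.

\bibitem[HO16]{HO} M.~Hull and D.~Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. \textbf{216} (2016), 307--353.

\bibitem[KK17]{KK} M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem[KP23]{KP} M.~Kalantar and N.~Panagopoulos, \emph{On invariant subalgebras of group $C^*$ and von Neumann algebras}, Ergodic Theory Dynam. Systems \textbf{43} (2023).

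\bibitem[Ken20]{Ken} M.~Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1105--1119.

\bibitem[Orn72]{Orn} D.~S.~Ornstein, \emph{On the root problem in ergodic theory}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol.~II, 1972, 347--356.

\bibitem[Pop06]{Pop} S.~Popa, \emph{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\end{thebibliography}
\end{document}
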